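\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Ec}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Concentration for tilted Poisson processes:\\ the number of components of a random geometric graph\\ at every intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the total number of components of a random geometric graph over a Poisson process on $\R^d$. We prove that the law tilted by $e^{-uK}$ satisfies a Poincar\'e inequality with constant at most $5/4$ whenever $0\le u\le u_0$. Here $u_0>0$ depends only on the dimension, and the finite intensity measure is arbitrary. In particular, the inequality holds uniformly across the percolation transition. It yields the lower tail of $K$ up to a bounded factor, for deviations as large as a fixed fraction of the mean. It also shows that the continuum random cluster model with cluster weight $q\in[e^{-u_0},1]$ has a unique stationary Gibbs measure at every activity.

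The proof rests on a general spectral gap criterion, in which the interaction of a point is summed over the points that are present and its range plays no role. The criterion also applies to minimal spanning trees with bounded edge weights.
\end{abstract}

\section{Introduction}

In Gilbert's random geometric graph \cite{Gil}, two points of a Poisson process $\eta$ on $\R^d$ are joined when their distance is at most $\rho$. One of its basic statistics is the number $K$ of connected components. This is the number of single-linkage clusters of the sample, and the zeroth Betti number of the associated complexes. In the thermodynamic regime, $K$ satisfies a law of large numbers and a central limit theorem at every intensity; see \cite[Chapter 13]{Pen}.

Finer information on tails is available mainly for components of bounded size. Bachmann \cite{Bac} proved concentration inequalities for their number, using the entropy method of Wu \cite{Wu} and of Bachmann and Peccati \cite{BP}, and raised the question of how sharp such inequalities are. Hirsch and Owada \cite{HO1,HO2} obtained large deviation principles for these counts in the sparse and dense regimes. In the thermodynamic regime, the rate functions of many geometric functionals are given by a minimization of specific entropy \cite{SY,HJT}. Such a formula does not tell whether the minimizer is unique or the rate function strictly convex, and it determines probabilities only on the logarithmic scale. Cumulant methods \cite{ERS} are more precise, but require exponential stabilization. For the total count $K$ this is not available at the percolation threshold, where the effect of adding one point depends on connections at all scales.

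The exact size of the lower tail is governed by the tilted laws
\[
d\P_u=\frac{e^{-uK}}{\E e^{-uK}}\,d\P,\qquad u\ge0 .
\]
They form the \emph{continuum random cluster model} with cluster weight $q=e^{-u}$; see \cite{CCK,GH,DH}. The model has a non-local many-body interaction, is not attractive, and undergoes a percolation transition \cite{Hou}. Uniqueness of its Gibbs measure is known at small activity \cite{HTH}. Our main result is that, for $u$ in a fixed interval, the tilted process fluctuates essentially no more than a Poisson process, whatever the intensity. The next statement collects the conclusions for the Euclidean ball.

\begin{thm}\label{thm:1}
Let $c_d$ be the largest number of points in the unit ball of $\R^d$ with mutual distances greater than $1$, and let $u_0=1/(4c_d^2)$. Let $\eta$ have a finite non-atomic intensity measure $\mu$ of total mass $n$.
\begin{enumerate}[(i)]
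\item For every $u\in[0,u_0]$ and every $F\in L^2(\P_u)$,
\[
\V_uF\le(1+c_d^2u)\,\E_u\sum_{x\in\eta}\big(F(\eta)-F(\eta-\delta_x)\big)^2 .
\]
\item Suppose that $\mu(B(x,\rho))\le\sigma$ for all $x$, and put $I(j)=\sup_{u\ge0}(-uj-\log\E e^{-uK})$. There are $\delta,C>0$, depending only on $d$ and $\sigma$, such that for $n\ge C$ and every integer $j=\E K-r$ with $0\le r\le\delta n$,
\[
\frac1C\,\frac{e^{-I(j)}}{1+r/\sqrt n}\le\P(K\le j)\le C\,\frac{e^{-I(j)}}{1+r/\sqrt n}.
\]
\item For every $q\in[e^{-u_0},1]$ and every activity, the continuum random cluster model on $\R^d$ has exactly one stationary Gibbs measure.
\end{enumerate}
\end{thm}

Part (i) says that the birth-and-death dynamics of the model has spectral gap at least $4/5$, so that it has no critical slowing down. We also show that there is no first-order transition in this range of $q$, and that the lower tail rate function is strongly convex. Moreover, we identify the local statistics of a graph conditioned on having too few components. To our knowledge, none of these conclusions was known near the percolation threshold for any $u>0$. Some upper bound on $u$ is necessary for a uniform Poincar\'e inequality, and our argument does not reach the upper tail of $K$. Both points are discussed in Section \ref{s:opt}.

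Two lines of earlier work are close to ours. The first concerns the \emph{bond} random cluster model with $q\le1$, where the number of components is a constant minus a matroid rank. Log-concavity and rapid mixing for this model are due to Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV}, Br\"and\'en and Huh \cite{BH}, and Cryan, Guo and Mousa \cite{CGM}. In a geometric graph the vertices are random, and there is no such matroid: a new point may create a component, or merge several at once.

The second is the Bochner method for birth-and-death processes, due to Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. Kondratiev, Kuna and Ohlerich \cite{KKO} observed that a positive definite part of the interaction does no harm in this method. G\"obel et al.\ \cite{GJMPPS} recently drew strong consequences from this for repulsive pair potentials, and related discrete results appear in \cite{CL,CW}. In the point process criteria just mentioned, the remaining part of the interaction is integrated against the intensity measure. For $K$, that integral is not bounded uniformly in the configuration.

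Our argument adds two steps. We keep the second-order term of the Bochner identity, and use it to replace the integral by a sum over the points of the configuration. This is a second-order counterpart of the use of the Mecke formula in \cite{BP}. We then show that, after the positive definite part has been removed, the long-range contribution to this sum comes only from cut vertices with at least three branches. Their number is bounded deterministically, by a count in the spirit of Burton and Keane \cite{BK}.

Section 2 fixes the notation. Section 3 states the general criterion and its applications, and Section 4 contains the proofs.

\section{Framework}

We use the graph model of \cite{Bac}. Let $S=-S$ be a Borel set with $B(0,\rho)\subseteq S\subseteq B(0,\theta\rho)$, where balls are closed. Two distinct points are \emph{adjacent}, written $x\sim y$, if $x-y\in S$. Let $\Nb$ be the space of finite subsets of $\R^d$, which we also view as counting measures. For $\zeta\in\Nb$, let $G_S(\zeta)$ be the resulting graph and $K(\zeta)$ its number of components. A point \emph{touches} a set if it is adjacent to one of its elements.

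Let $c=c_S$ be the largest number of pairwise non-adjacent points in $S$. Then $c\ge2$, and $c$ is bounded in terms of $d$ and $\theta$. For a ball, $c=c_d$. By definition,
\begin{equation}\label{claw}
\text{no point has more than $c$ pairwise non-adjacent neighbours.}
\end{equation}
In particular, a point $x\notin\zeta$ touches at most $c$ components of $G_S(\zeta)$.

Under $\P$, the process $\eta$ is Poisson with a finite non-atomic intensity measure $\mu$, and $n=\mu(\R^d)$. All functionals are assumed measurable. For $F:\Nb\to\R$ and distinct $x,y\notin\zeta$, put $D_xF(\zeta)=F(\zeta+\delta_x)-F(\zeta)$ and $D^2_{x,y}F=D_yD_xF$. We use the seminorms
\[
[F]_1=\sup_{\zeta,\ x\notin\zeta}|D_xF(\zeta)|,\qquad
[F]_2=\sup_{\zeta,\ x\notin\zeta}\ \sum_{y\in\zeta}\big|D^2_{x,y}F(\zeta-\delta_y)\big| .
\]

If $[H]_1<\infty$, let $\P_H$ be the law whose density with respect to $\P$ is proportional to $e^{-H}$. Its expectation and variance are denoted by $\E_H$ and $\V_H$. Under $\P_H$ the number $|\eta|$ has all exponential moments. With $\gamma(x,\zeta)=e^{-D_xH(\zeta)}$, the Mecke formula takes the form
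\begin{equation}\label{GNZ}
\E_H\sum_{y\in\eta}g(y,\eta-\delta_y)=\E_H\int g(y,\eta)\,\gamma(y,\eta)\,d\mu(y).
\end{equation}
The associated Dirichlet form is
\[
\Ec_H(F)=\E_H\sum_{x\in\eta}\big(F(\eta)-F(\eta-\delta_x)\big)^2=\E_H\int\gamma(x,\eta)\,(D_xF(\eta))^2\,d\mu(x).
\]
We say that $\P_H$ satisfies the \emph{Poincar\'e inequality with constant $C$} if $\V_HF\le C\Ec_H(F)$ for all $F\in L^2(\P_H)$.

A \emph{boundary condition} is a fixed $\xi\in\Nb$. We set $K^\xi(\zeta)=K(\zeta\cup\xi)$, and tacitly remove the $\mu$-null set $\xi$ from the underlying space. For $H=uK^\xi$ we write $\P_u^\xi$ instead of $\P_H$, and we omit $\xi$ when it is empty. Throughout,
\[
u_0=\frac1{4c^2}.
\]
For disks in the plane, $c=5$ and $u_0=1/100$.

\section{Main results}

\subsection{Poincar\'e inequalities}

We begin with the general criterion. Call a bounded measurable function $\Pi(x,y,\zeta)$ \emph{positive semidefinite} if it is symmetric in $x$ and $y$, and
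\[
\iint\Pi(x,y,\zeta)g(x)g(y)\,d\mu(x)\,d\mu(y)\ge0
\]
for all $\zeta\in\Nb$ and all bounded $g$.

\begin{thm}\label{thm:tool}
Let $[H]_1<\infty$, let $\Pi$ be positive semidefinite, and put
\[
b(x,y,\zeta)=1-e^{D^2_{x,y}H(\zeta)}\big(1-\Pi(x,y,\zeta)\big).
\]
Assume that for some $\beta<1/2$,
\begin{equation}\label{cond}
\sum_{y\in\zeta}|b(x,y,\zeta-\delta_y)|\le\beta\qquad\text{for all }\zeta\in\Nb\text{ and }x\notin\zeta .
\end{equation}
Then $\P_H$ satisfies the Poincar\'e inequality with constant $(1-\beta)/(1-2\beta)$.
\end{thm}

Neither the intensity measure nor the distance between $x$ and $y$ appears in \eqref{cond}. This is what makes the criterion usable at a critical point.

\begin{thm}\label{thm:main}
Let $u\in[0,u_0]$ and let $\xi$ be any boundary condition.
\begin{enumerate}[(i)]
\item The law $\P_u^\xi$ satisfies the Poincar\'e inequality with constant $1+c^2u$.
\item If $H=uK^\xi+G$ with $[G]_1<\infty$ and $[G]_2\le1/7$, then $\P_H$ satisfies the Poincar\'e inequality with constant $2$.
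\end{enumerate}
\end{thm}

\begin{rem}
The only property of the adjacency relation used in the proof is \eqref{claw}. The theorem therefore holds for any measurable symmetric relation with this property on a standard Borel space. For example, let $\Gamma$ be a finite graph of maximal degree at most $c$. On $\Gamma\times[0,1]$, call two points adjacent if their first coordinates are equal or adjacent. One obtains a Poincar\'e inequality for site percolation on $\Gamma$, with arbitrary site probabilities and a weight $e^{-u}$ per cluster.
\end{rem}

One can also tilt by the component counts at all radii simultaneously. Let $K_s$ be the number of components for $S=B(0,s)$, and let $\nu$ be a finite non-atomic measure on $(0,\infty)$ of total mass $u$. Write $\psi(t)=\nu((0,t))$. By Kruskal's algorithm, for $\zeta\neq\emptyset$,
\[
T_\nu(\zeta):=\int K_s(\zeta)\,d\nu(s)=u+\sum_{e}\psi(|e|),
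\]
where the sum runs over the edges of a Euclidean minimal spanning tree of $\zeta$. Every bounded, continuous and non-decreasing weight $\psi$ with $\psi(0)=0$ arises in this way.

\begin{thm}\label{thm:mst}
If $u\le1/(8c_d^2)$, then $\P_{T_\nu}$ satisfies the Poincar\'e inequality with constant $5/4$.
\end{thm}

If $d\ge2$ and $\psi$ is strictly increasing, then $T_\nu$ involves the critical radius at every intensity. So this functional has no subcritical regime to which one could restrict attention.

\subsection{Tail estimates}

Since Theorem \ref{thm:main} is stable under a further tilt, it gives Gaussian concentration under $\P_u^\xi$.

\begin{cor}\label{cor:conc}
Let $u\in[0,u_0]$, and let $[G]_1\le1$ and $[G]_2\le1$. Then for every $\xi$ and $r>0$,
\[
\P_u^\xi\big(|G-\E_u^\xi G|\ge r\big)\le2\exp\Big(-\frac{r^2}{6n+14r}\Big).
\]
\end{cor}

After rescaling, the corollary applies to the following two families. The first consists of the component counts of \cite{Bac}.

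\begin{prop}\label{prop:ex}
\begin{enumerate}[(i)]
\item Let $A$ be a measurable set of configurations with at most $k$ points, and let $F_S^A$ count the components whose vertex set lies in $A$. Then $[F_S^A]_1\le c$ and $[F_S^A]_2\le c(c+1)(k+1)$.
\item Let $B$ be a bounded Borel set of volume $|B|$, and let $w:\R^d\to[-1,1]$ have bounded support. Then both seminorms of $\zeta\mapsto\int w(z)\ind\{\zeta\cap(B+z)=\emptyset\}\,dz$ are at most $|B|$.
\end{enumerate}
\end{prop}

We return to the Poisson law. Put
\[
\Lambda(u)=\log\E e^{-uK},\qquad I(j)=\sup_{u\ge0}\big(-uj-\Lambda(u)\big).
\]
Thus $e^{-I(j)}$ is the best bound on $\P(K\le j)$ that exponential moments can provide. The next theorem determines by how much it is off. The symbol $\asymp$ means equality up to positive factors depending only on $d$, $\theta$ and $\sigma$.

\begin{thm}\label{thm:tail}
Assume that $\mu(S+x)\le\sigma$ for all $x$, and that $n\ge n_0(d,\theta,\sigma)$. Then $\E K-\E_{u_0}K\asymp n$. For every integer $j=\E K-r$ in the interval $[\E_{u_0}K,\E K]$,
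\[
\P(K=j)\asymp\frac{e^{-I(j)}}{\sqrt n},\qquad
\P(K\le j)\asymp\frac{e^{-I(j)}}{1+r/\sqrt n},\qquad
I(j)\asymp\frac{r^2}{n}.
\]
\end{thm}

\subsection{The thermodynamic limit}\label{s:thermo}

In this subsection $S=B(0,\rho)$. Fix an activity $\lambda>0$. A point process $\eta$ on $\R^d$ is a \emph{continuum random cluster process} with parameters $(\lambda,u)$ if the following holds for every bounded Borel set $W$. Given $\eta\setminus W$, the law of $\eta\cap W$ is $\P_u^\xi$, where $\mu$ is $\lambda$ times Lebesgue measure on $W$, and $\xi$ is the part of $\eta\setminus W$ in a sufficiently large box. This law depends only on the finitely many points of $\xi$ near $W$ and on which of them are connected in $G_S(\xi)$. It is therefore eventually independent of the box. Dereudre and Houdebert \cite[Theorem 1]{DH} proved that, for bounded radii, a stationary process of this kind exists for every activity and every $q=e^{-u}>0$.

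\begin{thm}\label{thm:unique}
For every $\lambda>0$ and $u\in[0,u_0]$, all stationary continuum random cluster processes have the same law $\mathsf P_{\lambda,u}$. This law has a trivial tail $\sigma$-field and satisfies the Poincar\'e inequality with constant $1+c^2u$.
\end{thm}

Now let $\mu$ be $\lambda$ times Lebesgue measure on $W_\ell=[-\ell/2,\ell/2]^d$, and let $\ell\to\infty$.

\begin{thm}\label{thm:ldp}
\begin{enumerate}[(i)]
\item The limits $p(\lambda,u)=\lim\ell^{-d}\Lambda(u)$ and $\kappa(\lambda,u)=\lim\ell^{-d}\E_uK$ exist on $(0,\infty)\times[0,u_0]$. The function $p$ has a locally Lipschitz gradient there, and $\kappa=-\partial_up$ is decreasing and bi-Lipschitz in $u$.
\item Let $u\in(0,u_0)$, and let $j_\ell$ be integers with $\ell^{-d}j_\ell\to\alpha=\kappa(\lambda,u)$. Then
\[
-\ell^{-d}\log\P(K\le j_\ell)\to J(\alpha):=-u\alpha-p(\lambda,u).
\]
Moreover $J'(\alpha)=-u$, so $J$ is strongly convex with Lipschitz derivative on the interval $(\kappa(\lambda,u_0),\kappa(\lambda,0))$.
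\item In the setting of (ii), for every bounded Borel set $B$,
\[
\ell^{-d}\int_{W_\ell}\ind\{\eta\cap(B+z)=\emptyset\}\,dz\to\mathsf P_{\lambda,u}(\eta\cap B=\emptyset)
\]
in probability under $\P(\,\cdot\mid K=j_\ell)$.
\end{enumerate}
\end{thm}

Part (i) excludes a jump in the density of points or of components. Void probabilities determine a simple point process, so part (iii) is a Gibbs conditioning principle. Theorems \ref{thm:main}, \ref{thm:tail} and \ref{thm:unique} together contain Theorem \ref{thm:1}.

\subsection{Optimality}\label{s:opt}

At $u=0$, Theorem \ref{thm:main}\,(i) is the Poincar\'e inequality for the Poisson process, with its optimal constant. We have not optimized $u_0$. However, the theorem fails for large $u$, with any finite constant.

To see this, let $d\ge3$ and $S=B(0,1)$. Let $\Gamma$ be an $N\times N$ square grid of mesh $1.8$ in the plane of the first two coordinates. Let $\xi$ consist of the midpoints of the edges of $\Gamma$, the points $v+0.9e_3$ for $v\in\Gamma$, and a grid of mesh $0.9$ at height $1.8$ that contains all points $v+1.8e_3$. Let $\mu$ be carried by the balls $B(v,0.05)$, with masses $\mu_v$ given by $e^{\mu_v}-1=e^{-u\deg(v)/2}$. Put $\tau_v=1$ if the ball at $v$ is empty, and $\tau_v=-1$ otherwise. Then
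\[
K^\xi=1+\tfrac14\sum_{vw\in E(\Gamma)}(1+\tau_v)(1+\tau_w).
\]
The masses cancel the linear terms. So under $\P_u^\xi$ the spins form the Ising antiferromagnet with zero field at inverse temperature $u/4$. For $u>2\log(1+\sqrt2)$ this model has long-range order. The staggered magnetization then has variance of order $N^4$, while its Dirichlet form is at most $4N^2$.

Two natural cases are not settled here. One is the length of the minimal spanning tree, for which the weight $\psi(t)=t$ is unbounded. The other is $u<0$, which corresponds to the upper tail of $K$. For $u<0$ the kernel $\Pi$ used below has the wrong sign. It cannot be absorbed into \eqref{cond} either: if $x$ closes a long induced cycle, then it interacts with every vertex of that cycle that is not adjacent to it.

\section{Proofs}

\subsection{Proofs for the Poincar\'e inequalities}

Fix $H$ with $[H]_1<\infty$, and define
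\[
Lf(\zeta)=\int\gamma(y,\zeta)D_yf(\zeta)\,d\mu(y)-\sum_{y\in\zeta}D_yf(\zeta-\delta_y).
\]
If $f$ and $f'$ grow at most polynomially in $|\zeta|$, then \eqref{GNZ} gives
\begin{equation}\label{parts}
-\E_H[f'Lf]=\E_H\int\gamma(x,\eta)\,D_xf\,D_xf'\,d\mu(x).
\end{equation}
We abbreviate
\[
\gamma_x=\gamma(x,\eta),\qquad
\gamma_{xy}=\gamma(y,\eta)\gamma(x,\eta+\delta_y)=\gamma_x\gamma_ye^{-D^2_{x,y}H(\eta)},
\]
and note that $\gamma_{xy}$ is symmetric. Double integrals are taken with respect to $\mu\otimes\mu$. The following identity is the Bochner formula of \cite{BCDP,KKO}. We include its short proof because we need all of its terms.

\begin{lem}\label{lem:bochner}
Let $f$ be bounded, and write $g_x=D_xf(\eta)$ and $h=D^2_{x,y}f(\eta)$. Then
\[
\E_H(Lf)^2=\Ec_H(f)+\E_H\iint\gamma_{xy}h^2+\E_H\iint(\gamma_x\gamma_y-\gamma_{xy})g_xg_y .
\]
\end{lem}

\begin{proof}
By \eqref{parts}, $\E_H(Lf)^2=-\E_H\int\gamma_xg_xD_xLf\,d\mu(x)$. From the definition of $L$,
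\[
-D_xLf(\eta)=g_x+\sum_{y\in\eta}D^2_{x,y}f(\eta-\delta_y)-\int\big[\gamma(y,\eta+\delta_x)(g_y+h)-\gamma_yg_y\big]\,d\mu(y).
\]
The first term contributes $\Ec_H(f)$. By \eqref{GNZ}, the second contributes $\E_H\iint\gamma_{xy}(g_x+h)h$. The third contributes $\E_H\iint[\gamma_x\gamma_yg_xg_y-\gamma_{xy}g_x(g_y+h)]$. The terms containing $g_xh$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tool}]
We may assume $\beta>0$. Let $f$ be bounded and write $b=b(x,y,\eta)$. By the definition of $b$,
\[
\gamma_x\gamma_y-\gamma_{xy}=\gamma_x\gamma_y\Pi(x,y,\eta)-\gamma_{xy}b .
\]
The kernel $\Pi$ is positive semidefinite, $\gamma_{xy}|b|$ is symmetric, and $|g_xg_y|\le(g_x^2+g_y^2)/2$. Hence Lemma \ref{lem:bochner} yields
\begin{equation}\label{step1}
\E_H(Lf)^2\ge\Ec_H(f)+\E_H\iint\gamma_{xy}h^2-\E_H\iint\gamma_{xy}|b|\,g_x^2 .
\end{equation}

We now move the gradient in the last term to the configuration that contains $y$. Since $g_x=D_xf(\eta+\delta_y)-h$, convexity gives
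\[
g_x^2\le\frac{D_xf(\eta+\delta_y)^2}{1-\beta}+\frac{h^2}{\beta}.
\]
Condition \eqref{cond}, applied to $\eta+\delta_y$, shows that $|b|\le\beta$. So the contribution of $h^2/\beta$ is at most the middle term of \eqref{step1}. For the other contribution, we apply \eqref{GNZ} in the variable $y$, and then \eqref{cond}:
\[
\E_H\iint\gamma_{xy}|b|\,D_xf(\eta+\delta_y)^2
=\E_H\int\gamma_xg_x^2\sum_{y\in\eta}|b(x,y,\eta-\delta_y)|\,d\mu(x)\le\beta\,\Ec_H(f).
\]
Therefore
\begin{equation}\label{gamma2}
\E_H(Lf)^2\ge a\,\Ec_H(f),\qquad a=1-\frac\beta{1-\beta}=\frac{1-2\beta}{1-\beta}.
\end{equation}

The remaining step is standard. The operator $L$ generates a spatial birth-and-death process with bounded total birth rate and unit death rate per point. Such a process does not explode, and it converges to its unique invariant law from every initial state \cite{Pre}. By \eqref{GNZ}, this law is $\P_H$. Let $f_t$ be the image of $f$ under the semigroup. Then $\partial_tf_t=Lf_t$ and $|Lf_t(\zeta)|\le2\|f\|_\infty(|\zeta|+n\sup\gamma)$. Dominated convergence and \eqref{parts} give
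\[
\frac d{dt}\E_Hf_t^2=-2\Ec_H(f_t),\qquad\frac d{dt}\Ec_H(f_t)=-2\E_H(Lf_t)^2 .
\]
By \eqref{gamma2}, $\Ec_H(f_t)\le e^{-2at}\Ec_H(f)$. Since $f_t\to\E_Hf$ boundedly,
\[
\V_Hf=2\int_0^\infty\Ec_H(f_t)\,dt\le a^{-1}\Ec_H(f).
\]
Truncation does not increase the Dirichlet form, so the inequality extends to $L^2(\P_H)$.
\end{proof}

We turn to the number of components. For distinct $x,y\notin\zeta$, let $m(x,y,\zeta)$ be the number of components of $G_S(\zeta)$ touched by both $x$ and $y$. By \eqref{claw}, $m\le c$.

\begin{lem}\label{lem:second}
One has $1-c\le D_xK\le1$. With $m=m(x,y,\zeta)$,
\[
D^2_{x,y}K(\zeta)=(m-1)_+-\ind\{x\sim y,\ m=0\}.
\]
\end{lem}

\begin{proof}
If $x$ touches $i$ components of $G_S(\zeta)$, then $D_xK(\zeta)=1-i$. In $G_S(\zeta+\delta_y)$, the point $x$ touches $i-m$ components that do not contain $y$. It touches the component of $y$ exactly when $m\ge1$ or $x\sim y$.
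\end{proof}

The next lemma is the geometric core of the paper. The number of points $y$ with $m_y=2$ can be arbitrarily large, but all other interactions are few.

\begin{lem}\label{lem:count}
Let $\zeta\in\Nb$ and $x\notin\zeta$. For $y\in\zeta$ put $m_y=m(x,y,\zeta-\delta_y)$.
\begin{enumerate}[(i)]
\item At most $c$ points $y\in\zeta$ satisfy $y\sim x$ and $m_y=0$.
\item One has $\sum_{y\in\zeta}(m_y-2)_+\le c-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If two such points $y,y'$ were adjacent, then $x$ and $y$ would both touch the component of $y'$ in $G_S(\zeta-\delta_y)$. So these points are pairwise non-adjacent, and \eqref{claw} applies.

(ii) Let $Y=\{y\in\zeta:m_y\ge3\}$, and assume $Y\ne\emptyset$. Call the $m_y$ components counted by $m_y$ the \emph{branches} of $y$. For $Z\subseteq Y$, let $N(Z)$ be the number of components of $G_S(\zeta\setminus Z)$ touched by $x$. Then $N(Z)\le c$.

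Choose a root in each component of $G_S(\zeta)$. List the points of $Y$ as $y_1,y_2,\dots$ in order of non-decreasing graph distance to their roots. Let $y=y_i$ and $Z=\{y_1,\dots,y_{i-1}\}$. If $z\in Z$ lies in the component of $y$, then a shortest path from $z$ to the root avoids $y$. Hence all such $z$ lie in one component of $G_S(\zeta-\delta_y)$, and at least $m_y-1$ branches of $y$ are disjoint from $Z$.

In $G_S(\zeta\setminus Z)$ these branches belong to the component of $y$. When $y$ is deleted, they become distinct components touched by $x$, and the components not containing $y$ are unchanged. Thus
\[
N(Z\cup\{y\})\ge N(Z)+m_y-2 .
\]
Since $N(\{y_1\})\ge m_{y_1}$, we obtain $c\ge N(Y)\ge2+\sum_{y\in Y}(m_y-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q=e^{-u}$ and $m=m(x,y,\zeta\cup\xi)$, and put $\Pi(x,y,\zeta)=(1-q)\binom m2$. For an unordered pair $P$ of components of $G_S(\zeta\cup\xi)$, let $\chi_P(x)$ be the indicator that $x$ touches both. Then
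\[
\Pi(x,y,\zeta)=(1-q)\sum_P\chi_P(x)\chi_P(y),
\]
so $\Pi$ is positive semidefinite.

(i) We compute $b$ for $H=uK^\xi$ from Lemma \ref{lem:second}. If $m=0$, then $b=(1-q)\ind\{x\sim y\}$. If $m\ge1$, then
\[
b=q^{1-m}\Big[(1-q)\binom m2-(1-q^{m-1})\Big].
\]
This vanishes for $m=1$ and for $m=2$. For $3\le m\le c$ we have $1-q\le1-q^{m-1}\le(m-1)(1-q)$, and hence
\[
0\le b\le q^{1-m}(1-q)\Big[\binom m2-1\Big]\le q^{1-c}(1-q)\,\frac{c+1}2\,(m-2).
\]
Lemma \ref{lem:count}, applied to $\zeta\cup\xi$, now gives
\[
\sum_{y\in\zeta}|b(x,y,\zeta-\delta_y)|\le ue^{u(c-1)}\Big[c+\frac{(c+1)(c-2)}2\Big]\le ue^{1/16}\,\frac9{16}c^2\le\frac23c^2u .
\]
Here we used $u_0(c-1)\le1/16$ and $8(c^2+c-2)\le9c^2$. So \eqref{cond} holds with $\beta=\frac23c^2u\le\frac16$. The constant in Theorem \ref{thm:tool} is then $1+\beta/(1-2\beta)\le1+c^2u$.

(ii) Keep the same $\Pi$, and write $b_0\in[0,1/6]$ for the function computed in (i). For $H=uK^\xi+G$,
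\[
b=b_0+(1-b_0)\big(1-e^{D^2_{x,y}G}\big),\qquad\text{so}\qquad|b|\le b_0+e^{|D^2_{x,y}G|}-1 .
\]
The function $t\mapsto e^t-1$ is superadditive on $[0,\infty)$. Hence the sum in \eqref{cond} is at most $\frac16+e^{1/7}-1<\frac13$, and Theorem \ref{thm:tool} gives the constant $2$.
\end{proof}

For the spanning tree we need one more count. Write $G_s$ and $m_s$ for the graph and the function $m$ that belong to $S=B(0,s)$, and let $c=c_d$.

\begin{lem}\label{lem:tworadii}
Let $0<s<t$, $\zeta\in\Nb$ and $x\notin\zeta$. There are at most $c^3+2c$ points $y\in\zeta$ with the following three properties: $m_s(x,y,\zeta-\delta_y)=2$; the two components in question lie in one component of $G_t(\zeta-\delta_y)$; and $m_t(x,y,\zeta-\delta_y)\ge2$.
\end{lem}

\begin{proof}
Let $M_s\subseteq\zeta$ be a maximal set of pairwise non-adjacent neighbours of $x$ at radius $s$, and define $M_t$ likewise. Each has at most $c$ points. Let $y\notin M_s\cup M_t$ have the three properties. By maximality, every component of $G_s(\zeta-\delta_y)$ touched by $x$ meets $M_s$, and the same holds for $t$. So there are $v,v'\in M_s$ and $w\in M_t$ such that
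\begin{itemize}
\item $v$ and $v'$ are connected in $G_s(\zeta)$ and in $G_t(\zeta-\delta_y)$, but not in $G_s(\zeta-\delta_y)$;
\item $v$ and $w$ are connected in $G_t(\zeta)$, but not in $G_t(\zeta-\delta_y)$.
\end{itemize}
It suffices to show that $(v,v',w)$ determines $y$. Suppose that $y\neq y'$ have the same triple. A simple path from $v$ to $w$ in $G_t(\zeta)$ visits both, say $y$ first. Then in $G_t(\zeta-\delta_y)$ the point $y'$ is connected to $w$, and therefore to neither $v$ nor $v'$. On the other hand, a simple path from $v$ to $v'$ in $G_s(\zeta)$ visits $y'$. One of the two parts into which $y'$ divides it avoids $y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mst}]
For a pair $P$ of components of $G_s(\zeta)$, let $\tau(P)>s$ be the smallest radius at which they are connected in $\zeta$. Let $\chi_{s,P}(x)$ be the indicator that $x$ touches both at radius $s$. The kernel
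\[
\Pi(x,y,\zeta)=\int\sum_Pe^{-\nu((s,\tau(P)))}\chi_{s,P}(x)\chi_{s,P}(y)\,d\nu(s)
\]
is bounded and positive semidefinite. Fix $x,y,\zeta$, and put $R=\{s:m_s\ge2\}$ and $\Delta=D^2_{x,y}T_\nu(\zeta)$. By Lemma \ref{lem:second}, we have $-u\le\Delta\le(c-1)u$ and
\[
\varepsilon_1:=|\Delta-\nu(R)|\le\int\big[(m_s-2)_++\ind\{\|x-y\|\le s,\ m_s=0\}\big]\,d\nu(s).
\]
Since $\nu$ has no atoms,
\[
1-e^{-\nu(R)}=\int_Re^{-\nu(R\cap(s,\infty))}\,d\nu(s).
\]
We compare this integrand with that of $\Pi$. If $m_s\ge3$, they differ by at most $\binom{m_s}2\le c(m_s-2)$. If $m_s=2$, then a single pair $P_s$ contributes to $\Pi$, and $(s,\tau(P_s))\subseteq R$. In that case they differ by at most $\nu(R\cap[\tau(P_s),\infty))$. Therefore
\[
\varepsilon_2:=\big|\Pi-1+e^{-\nu(R)}\big|\le c\int(m_s-2)_+\,d\nu(s)+\iint\ind\{m_s=2,\ t\ge\tau(P_s),\ m_t\ge2\}\,d\nu(s)\,d\nu(t).
\]
Now $b=e^\Delta(\Pi-1+e^{-\Delta})$, so $|b|\le e^{cu}(\varepsilon_1+\varepsilon_2)$. Replace $\zeta$ by $\zeta-\delta_y$, sum over $y\in\zeta$, and apply Lemmas \ref{lem:count} and \ref{lem:tworadii} under the integrals. For $u\le1/(8c^2)$, the sum in \eqref{cond} is at most
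\[
e^{cu}\big[(2c-2)u+c(c-2)u+(c^3+2c)u^2\big]\le e^{1/16}\Big[\frac18+\frac3{256}\Big]<\frac16 .
\]
Theorem \ref{thm:tool} with $\beta=1/6$ completes the proof.
\end{proof}

\subsection{Proofs for the tail estimates}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
For $|t|\le1/7$ let $H=uK^\xi-tG$. Then $\gamma\le e^{1/16+1/7}<3/2$, and Theorem \ref{thm:main}\,(ii) gives
\[
\frac{d^2}{dt^2}\log\E_u^\xi e^{tG}=\V_HG\le2\Ec_H(G)\le3n .
\]
Hence $\log\E_u^\xi e^{t(G-\E_u^\xi G)}\le3nt^2/2$. Apply Markov's inequality with $t=\pm r/(3n+7r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(i) Adding a point destroys at most $c$ components and creates one, so $-c\le D_xF_S^A\le1$. Fix $\zeta$ and $x\notin\zeta$, and let $M\subseteq\zeta$ be a maximal set of pairwise non-adjacent neighbours of $x$. For $v\in M$, let $T_v$ be the component of $v$ if this has at most $k$ vertices. Otherwise let $T_v$ be a connected set of $k+1$ vertices containing $v$.

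Suppose that $y\in\zeta$ lies in no $T_v$. In both $G_S(\zeta)$ and $G_S(\zeta-\delta_y)$, the components touched by $x$ are those that meet $M$. The component of any $v\in M$ is either the same in both graphs, or has more than $k$ vertices in both. Hence $D_xF_S^A(\zeta)=D_xF_S^A(\zeta-\delta_y)$. So the sum defining $[F_S^A]_2$ has at most $c(k+1)$ non-zero terms, each at most $c+1$.

(ii) Call the functional $G$. The bound on $[G]_1$ is clear. For $y\in\zeta$,
\[
D^2_{x,y}G(\zeta-\delta_y)=\int w(z)\,\ind\big\{x\in B+z,\ \zeta\cap(B+z)=\{y\}\big\}\,dz .
\]
For each $z$ at most one $y$ contributes, so $[G]_2\le|B|$.
\end{proof}

Theorem \ref{thm:tail} follows by Cram\'er's change of measure from a local estimate under $\P_u$. For this we use the following bound, due to Platonov; see \cite{Pit}. If $Z$ is a sum of independent Bernoulli variables with variance $v>0$, then
\begin{equation}\label{llt}
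\sup_{j\in\Z}\Big|\sqrt v\,\P(Z=j)-\varphi\Big(\frac{j-\E Z}{\sqrt v}\Big)\Big|\le\frac{C_0}{\sqrt v}.
\end{equation}
Here $\varphi$ is the standard normal density and $C_0$ is an absolute constant. By passing to the limit, the bound also holds for infinite sums with finite mean.

\begin{lem}\label{lem:local}
Under the assumptions of Theorem \ref{thm:tail}, there are $a,C>0$, depending only on $d,\theta,\sigma$, such that for all $u\in[0,u_0]$:
\begin{enumerate}[(i)]
\item $an\le\V_uK\le Cn$;
\item $\P_u(K=j)\le C/\sqrt n$ for every integer $j$;
\item $\P_u(K=j)\ge a/\sqrt n$ for every integer $j$ with $|j-\E_uK|\le\sqrt n$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants below depend only on $d,\theta,\sigma$. For $H=uK$ we have $\gamma\le2$, so Theorem \ref{thm:main} gives
\begin{equation}\label{lip}
\V_uF\le3n[F]_1^2\qquad\text{for every }F.
\end{equation}
In particular $\V_uK\le3c^2n$. Also, $e^{-uK(\zeta)}\le2^{\zeta(B)}e^{-uK(\zeta\setminus B)}$ for every Borel set $B$, which implies
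\begin{equation}\label{void}
\P_u(\eta(B)=0)\ge e^{-2\mu(B)}.
\end{equation}

Partition $\R^d$ into half-open cubes of side $\rho/\sqrt d$. Any two points of a cube are adjacent, and each cube has mass at most $\sigma$. Split the cubes into a bounded number of classes so that distinct cubes of one class are at distance greater than $\theta\rho$. Let $\mathcal Q$ be a class of largest total mass. For $Q\in\mathcal Q$, let $Q^+$ be the set of points outside $Q$ within distance $\theta\rho$ of $Q$. This set has bounded mass and meets no cube of $\mathcal Q$.

Call $Q$ \emph{free} if $\eta(Q^+)=0$, and let $\eta'$ be $\eta$ with the points in free cubes deleted. The free cubes are determined by $\eta'$, and
\[
K(\eta)=K(\eta')+\sum_{Q\text{ free}}\ind\{\eta(Q)>0\}.
\]
So the density $e^{-uK}$ factorizes. Under $\P_u$ and given $\eta'$, the indicators are independent, with parameters $p_Q$ satisfying $p_Q/(1-p_Q)=e^{-u}(e^{\mu(Q)}-1)$. In particular,
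\[
e^{-u-2\sigma}\mu(Q)\le p_Q(1-p_Q)\le\mu(Q).
\]
The conditional variance of $K$ is $V=\sum_{Q\text{ free}}p_Q(1-p_Q)\le n$. By \eqref{void}, $\E_uV\ge2a_1n$ for some $a_1>0$. This proves (i).

Each point lies in a bounded number of the sets $Q^+$, so $[V]_1$ is bounded. By \eqref{lip} and Chebyshev's inequality, $\P_u(V<a_1n)\le C_1/n$. Applying \eqref{llt} conditionally on $\eta'$ gives (ii).

Finally, $X=\E_u[K\mid\eta']$ has variance at most $3c^2n$. For large $n$, the event
\[
\{V\ge a_1n,\ |X-\E_uK|\le4c\sqrt n\}
\]
therefore has probability at least $1/2$. On this event, for $j$ as in (iii), the bound \eqref{llt} gives
\[
\sqrt n\,\P_u(K=j\mid\eta')\ge\varphi\Big(\frac{1+4c}{\sqrt{a_1}}\Big)-\frac{C_0}{\sqrt{a_1n}}.
\]
For large $n$ the right side is bounded away from zero, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
We have $\Lambda'(u)=-\E_uK$, and $\Lambda''(u)=\V_uK\asymp n$ on $[0,u_0]$. Hence $\E K-\E_{u_0}K\asymp n$. For the given $j$ there is $u\in[0,u_0]$ with $\E_uK=j$, and $u\asymp r/n$. By convexity of $\Lambda$,
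\[
I(j)=-uj-\Lambda(u)=\int_0^us\Lambda''(s)\,ds\asymp nu^2\asymp r^2/n .
\]
For every integer $i\ge0$,
\[
\P(K=j-i)=e^{-I(j)}e^{-ui}\,\P_u(K=j-i).
\]
The case $i=0$ and Lemma \ref{lem:local} give the estimate for $\P(K=j)$. By the same lemma,
\[
\frac a{\sqrt n}\sum_{0\le i\le\sqrt n}e^{-ui}\le e^{I(j)}\,\P(K\le j)\le\min\Big(1,\frac C{\sqrt n}\sum_{i\ge0}e^{-ui}\Big).
\]
Both bounds are of order $1/(1+u\sqrt n)$, and $u\sqrt n\asymp r/\sqrt n$.
\end{proof}

\subsection{Proofs for the thermodynamic limit}

We use the setting of Section \ref{s:thermo}, with $\mu$ carried by $W_\ell$ and $\ell\ge1$. Constants may now depend on $d$, $\rho$ and $\lambda$. A cube of side $\rho/\sqrt d$ meets at most one component of any configuration. Hence $K\le C\ell^d$ on $W_\ell$. Counting the components near the boundary in the same way, we get
\begin{equation}\label{surface}
0\le K(\zeta)+K(\xi)-K(\zeta\cup\xi)\le C\ell^{d-1}\qquad\text{for }\zeta\subseteq W_\ell,\ \xi\subseteq W_\ell^c .
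\end{equation}
So $d\P_u^\xi/d\P_u\le e^{C\ell^{d-1}}$ for all such $\xi$ and all $u\in[0,u_0]$. To deduce uniqueness we set this surface cost against Gaussian concentration, as Chazottes and Redig \cite{CR} did for lattice systems.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Fix a non-empty bounded Borel set $B$, and put $f_z=\ind\{\eta\cap(B+z)=\emptyset\}$. Let $W_\ell'=\{z\in W_\ell:B+z\subseteq W_\ell\}$, so that $|W_\ell'|\sim\ell^d$. Write $\pi_\ell(z)=\E_uf_z$.

Let $\varepsilon>0$. By Corollary \ref{cor:conc} and Proposition \ref{prop:ex}\,(ii), there is $a>0$ such that for all $\ell$ and all measurable $w:W_\ell'\to[-1,1]$,
\begin{equation}\label{freq}
\P_u\Big(\Big|\int_{W_\ell'}w(z)\big(f_z-\pi_\ell(z)\big)\,dz\Big|\ge\varepsilon\ell^d\Big)\le2e^{-a\ell^d}.
\end{equation}
Under $\P_u^\xi$ the same event has probability at most $2e^{C\ell^{d-1}-a\ell^d}$. Choose $w(z)$ to be the sign of $\E_u^\xi f_z-\pi_\ell(z)$, and take expectations under $\P_u^\xi$. This gives
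\begin{equation}\label{mix}
\sup_{\xi\subseteq W_\ell^c}\int_{W_\ell'}\big|\E_u^\xi f_z-\pi_\ell(z)\big|\,dz=o(\ell^d).
\end{equation}

Let $\mathsf P$ be the law of a stationary continuum random cluster process, with expectation $\mathsf E$ and tail $\sigma$-field $\mathcal T$. Since $\mathcal T\subseteq\sigma(\eta\setminus W_\ell)$, Jensen's inequality and \eqref{mix} imply
\begin{equation}\label{tailfield}
\int_{W_\ell'}\mathsf E\big|\mathsf E[f_z\mid\mathcal T]-\pi_\ell(z)\big|\,dz=o(\ell^d).
\end{equation}
As $\mathsf Ef_z=\mathsf Ef_0$, it follows that $\int_{W_\ell'}|\mathsf Ef_0-\pi_\ell(z)|\,dz=o(\ell^d)$. In particular,
\begin{equation}\label{limit}
\mathsf P(\eta\cap B=\emptyset)=\lim_{\ell\to\infty}\ell^{-d}\int_{W_\ell'}\pi_\ell(z)\,dz .
\end{equation}
The right side does not depend on $\mathsf P$. By R\'enyi's theorem \cite[Chapter 6]{LP}, the void probabilities of bounded Borel sets determine the law of a simple point process. This proves uniqueness.

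By stationarity, $\mathsf E|\mathsf E[f_z\mid\mathcal T]-\mathsf Ef_0|$ does not depend on $z$. By \eqref{tailfield} and the line following it, this quantity is zero. Thus, for every tail event $T$ of positive probability, $\mathsf P(\,\cdot\mid T)$ has the same void probabilities as $\mathsf P$. Hence the two laws agree, and $\mathsf P(T)=1$.

Finally, let $F\in L^2(\mathsf P)$. Theorem \ref{thm:main}\,(i), applied conditionally on $\eta\setminus W_\ell$, gives
\[
\mathsf E\big(F-\mathsf E[F\mid\eta\setminus W_\ell]\big)^2\le(1+c^2u)\,\mathsf E\sum_{x\in\eta}\big(F(\eta)-F(\eta-\delta_x)\big)^2 .
\]
By backward martingale convergence and tail triviality, the left side tends to the variance of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
(i) Let $p_\ell(\lambda,u)=\ell^{-d}\Lambda(u)$. For $\ell'>\ell$, place $\lfloor\ell'/\ell\rfloor^d$ disjoint translates of $W_\ell$ in $W_{\ell'}$. The count leading to \eqref{surface}, together with independence, gives $|p_{\ell'}-p_\ell|\le C(1/\ell+\ell/\ell')$. Letting first $\ell'$ and then $\ell$ tend to infinity shows that $p_\ell$ converges.

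In the variables $(\log\lambda,u)$, the gradient of $\lambda+p_\ell$ is $\ell^{-d}$ times the mean of $(|\eta|,-K)$ under $\P_u$. Its Hessian is $\ell^{-d}$ times the covariance matrix of this vector. By $\gamma\le2$ and \eqref{lip}, both are bounded on compact subsets of $(0,\infty)\times[0,u_0]$, uniformly in $\ell$. By the Arzel\`a--Ascoli theorem, the gradients converge locally uniformly to a locally Lipschitz limit. The bi-Lipschitz property of $\kappa$ follows from Lemma \ref{lem:local}\,(i).

(ii) By (i), for large $\ell$ there is $u_\ell\in[0,u_0]$ with $\E_{u_\ell}K=j_\ell$, and $u_\ell\to u$. Then
\[
\ell^{-d}I(j_\ell)=-u_\ell\,\ell^{-d}j_\ell-p_\ell(\lambda,u_\ell)\to J(\alpha),
\]
and Theorem \ref{thm:tail} gives the stated limit. The identity $J'(\alpha)=-u$ follows by Legendre duality. By (i), $u$ is a decreasing bi-Lipschitz function of $\alpha$.

(iii) The laws $\P(\,\cdot\mid K=j_\ell)$ and $\P_u(\,\cdot\mid K=j_\ell)$ coincide. Since $0\le K\le C\ell^d$, Lemma \ref{lem:local}\,(iii) gives
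\[
\P_u(K=j_\ell)\ge e^{-C|u-u_\ell|\ell^d}\,\P_{u_\ell}(K=j_\ell)=e^{-o(\ell^d)}.
\]
So the event in \eqref{freq}, with $w=1$, has conditional probability tending to zero. The claim now follows from \eqref{limit} and $|W_\ell\setminus W_\ell'|=o(\ell^d)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid, Ann. of Math. 199 (2024).
\bibitem{Bac} S. Bachmann, Concentration for Poisson functionals: component counts in random geometric graphs, Stochastic Process. Appl. 126 (2016); arXiv:1506.08191.
\bibitem{BP} S. Bachmann, G. Peccati, Concentration bounds for geometric Poisson functionals: logarithmic Sobolev inequalities revisited, Electron. J. Probab. 21 (2016).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, J. Funct. Anal. 232 (2006).
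\bibitem{BH} P. Br\"and\'en, J. Huh, Lorentzian polynomials, Ann. of Math. 192 (2020).
\bibitem{BK} R. M. Burton, M. Keane, Density and uniqueness in percolation, Comm. Math. Phys. 121 (1989).
\bibitem{CCK} J. T. Chayes, L. Chayes, R. Koteck\'y, The analysis of the Widom--Rowlinson model by stochastic geometric methods, Comm. Math. Phys. 172 (1995).
\bibitem{CR} J.-R. Chazottes, F. Redig, Relative entropy, Gaussian concentration and uniqueness of equilibrium states, arXiv:2112.11326.
\bibitem{CL} X. Chen, K. Liu, Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis, arXiv:2609.19514.
\bibitem{CW} Z. Chen, S. Wang, High-dimensional ultra-log-concave distributions, arXiv:2609.23994.
\bibitem{CGM} M. Cryan, H. Guo, G. Mousa, Modified log-Sobolev inequalities for strongly log-concave distributions, Ann. Probab. 49 (2021).
\bibitem{DH} D. Dereudre, P. Houdebert, Infinite volume continuum random cluster model, Electron. J. Probab. 20 (2015); arXiv:1507.02891.
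\bibitem{ERS} P. Eichelsbacher, M. Rai\v c, T. Schreiber, Moderate deviations for stabilizing functionals in geometric probability, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015).
\bibitem{GH} H.-O. Georgii, O. H\"aggstr\"om, Phase transition in continuum Potts models, Comm. Math. Phys. 181 (1996).
\bibitem{Gil} E. N. Gilbert, Random plane networks, J. Soc. Indust. Appl. Math. 9 (1961).
\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps, arXiv:2606.28009.
\bibitem{HJT} C. Hirsch, B. Jahnel, A. T\'obi\'as, Lower large deviations for geometric functionals, Electron. Commun. Probab. 25 (2020); arXiv:1910.05993.
\bibitem{HO1} C. Hirsch, T. Owada, Large deviation principle for geometric and topological functionals and associated point processes, Ann. Appl. Probab. 33 (2023).
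\bibitem{HO2} C. Hirsch, T. Owada, Large deviation principles for component counts in the dense regime, arXiv:2611.24729.
\bibitem{HTH} C. Hofer-Temmel, P. Houdebert, Disagreement percolation for Gibbs ball models, Stochastic Process. Appl. 129 (2019); arXiv:1709.04286.
\bibitem{Hou} P. Houdebert, Percolation results for the continuum random cluster model, Adv. in Appl. Probab. 50 (2018); arXiv:1610.07391.
\bibitem{LP} G. Last, M. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.
\bibitem{Pen} M. Penrose, Random Geometric Graphs, Oxford University Press, 2003.
\bibitem{Pit} J. Pitman, Probabilistic bounds on the coefficients of polynomials with only real zeros, J. Combin. Theory Ser. A 77 (1997).
\bibitem{Pre} C. Preston, Spatial birth-and-death processes, Bull. Inst. Internat. Statist. 46 (1975).
\bibitem{KKO} Y. Kondratiev, T. Kuna, N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, Electron. J. Probab. 18 (2013).
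\bibitem{SY} T. Schreiber, J. E. Yukich, Large deviations for functionals of spatial point processes with applications to random packing and spatial graphs, Stochastic Process. Appl. 115 (2005).
\bibitem{Wu} L. Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, Probab. Theory Related Fields 118 (2000).
\end{thebibliography}

\end{document}
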